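# Cuspidal class number formulas for modular curves of arbitrary level

Claude

*Autonomous unpublished manuscript*

## Contents

1. Introduction
2. Preliminaries
3. The universal distribution in two variables
4. The formula for a general congruence subgroup
5. The curves $X(N)$
6. The curves $X_0(N)$

**Notation** We put $e(z):=\exp(2\pi iz)$ and $q^t:=e(t\tau)$. For a positive integer $n$, we write $\omega(n)$ for the number of primes dividing $n$, $\varrho(n)$ for the largest integer whose square divides $n$, and $\psi(n):=n\prod_{p|n}(1+1/p)$. The Euler and Möbius functions are $\varphi$ and $\mu$. A *lattice* is a free abelian group of finite rank. We write $f\doteq g$ if $f/g$ is a nonzero constant.

# 1 Introduction

Given a congruence subgroup $\Gamma\subseteq \mathrm{SL}_2(\mathbf Z)$ containing $-1$, let $X_\Gamma$ be the corresponding complete modular curve over $\mathbf C$. A *modular unit* on $X_\Gamma$ is a meromorphic function whose divisor is supported on the cusps. The *cuspidal group* is the group of degree zero divisors supported on the cusps, modulo divisors of modular units. It is finite by the theorem of Manin and Drinfeld. Its order $h(X_\Gamma)$ is the *cuspidal class number*.

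Ogg [12] computed this number for $X_0(p)$, and Kubert and Lang [9] did so for $X(p^k)$ with $p\ge5$. Takagi treated several further families, among them $X_1(p^k)$ with $p\geq 5$ [17] and $X_0(N)$ with $N$ squarefree [18]. Carlucci [4] treated non-split Cartan curves of prime power level, and Lupoian [11] the curves between $X_1(p)$ and $X_0(p)$. At general level, the known formulas concern subgroups of the cuspidal group: see Yu [21] and Brunault [2] for $X_1(N)$, and Yoo [19] for the classes of rational cuspidal divisors on $X_0(N)$. Yoo's result gives $h(X_0(N))$ when all cusps are rational, that is, when $\varrho(N)\le2$. As Yoo and Yu observe [20, §1], the order of the full cuspidal group of $X_0(N)$ has not been known in general. Nor have we found a formula for $X(N)$ at general level.

In this paper we determine $h(X_0(N))$ and $h(X(N))$ for every $N$, including their $2$-parts and $3$-parts. For an even Dirichlet character $\chi$ of conductor $f_\chi$ dividing $m$, put

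$$\mathcal L_m(\chi):=\frac{m}{4\pi^2}\sum_{n\ge1,\ (n,m)=1}\frac{\chi(n)}{n^2}.$$

In terms of the generalized Bernoulli number of the associated primitive character $\chi^*$,

$$|\mathcal L_m(\chi)|=\frac{m\,|B_{2,\chi^*}|}{4f_\chi^{3/2}}\prod_{p|m}\left|1-\chi^*(p)p^{-2}\right|.$$

Our first result (Theorem 6.3.2) is that for all $N\ge1$,

$$h(X_0(N))=\frac{\kappa_0(N)}{\psi(N)}\prod_{d|N}\left(\frac{N}{(d^2,N)}\right)^{\varphi((d,N/d))}\prod_{1<m|N}\ \prod_{\xi \bmod \varrho(m)}\mathcal L_m(\xi^2). \tag{1}$$

Here $\xi$ runs over all Dirichlet characters modulo $\varrho(m)$, and

$$\kappa_0(N):=2^{\omega(N)}\varrho(N)\cdot\frac{c_2}{n_2}\cdot\frac{3\,(3,N)}{n_3}.$$

The constant $c_2$ is $2,8,16,32$ according as the exponent of $2$ in $N$ is $0,1,2$ or at least $3$. We put $n_2:=2$ if $N$ is divisible neither by $4$ nor by a prime $\equiv3\bmod4$, and $n_2:=1$ otherwise. We put $n_3:=3$ if $N$ is divisible neither by $9$ nor by a prime $\equiv2\bmod3$, and $n_3:=1$ otherwise.

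Our second result (Theorem 5.2.2) is that for all $N\ge3$, with $c:=\varphi(N)\psi(N)/2$,

$$h(X(N))=2^{a}\,\frac{12}{(3,N)}\,\frac{N^{c+2}}{c}\prod_{1<m|N}\ \prod_{\substack{\chi\bmod m\\ \chi\text{ even}}}\mathcal L_m(\chi)^{d(m,\chi)}, \tag{2}$$

where

$$d(m,\chi):=\sum_{f_\chi|n|m}\mu(m/n)\psi(n),\qquad a:=\begin{cases}-\lfloor2^{\omega(N)-2}\rfloor& \text{if }N\not\equiv2\bmod4,\\ 2-3\lfloor2^{\omega(N)-3}\rfloor&\text{if }N\equiv2\bmod4.\end{cases}$$

For example, (1) gives $1,9,8,12,28$ for $N=25,27,32,36,49$, and (2) gives $1,1,1,12,2^67^3$ for $N=3,\dots,7$. The two formulas agree on $X(6)\cong X_0(36)$.

Both results come from a formula valid for every congruence subgroup (Theorem 4.4.1). Like Sinnott's index formula for abelian fields [16], it contains auxiliary indices, here called $\delta$ and $\kappa$. For general $\Gamma$ we restrict their prime factors but do not evaluate them. For the two families above we evaluate both.

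The method is to identify the modular units inside the universal ordinary distribution on $(\mathbf Q/\mathbf Z)^2$ and to filter that distribution by level. On each graded piece the divisor map is a Fourier transform multiplied by $L$-values.

Several ingredients are borrowed. The freeness and sign-cohomology of the universal distribution are due to Kubert [6], [7]. The resolution in §3.2 and the double complex argument in §5.1 are two-variable forms of constructions of Anderson [1], [13, Appendix]. The description of the units in §4.3 is in substance due to Kubert and Lang [9, Chap. 4] and Kubert [8]; we prove the form we need by their $q$-expansion method. The generators in §6.1 are of the kind introduced by Guo, Yang, Yoo and Yu [5], and for odd $\varrho(N)$ a modularity criterion for products of such functions is given in [20].

# 2 Preliminaries

## 2.1 Filtered lattices

Let a group $K$ act through a finite quotient on a lattice $M$, preserving a filtration $0=M_0\subset\dots\subset M_n=M$ with torsion-free quotients. Put

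$$s(M):=\prod_i\left[(M_i/M_{i-1})^K:\text{image of }M_i^K\right].$$

**Lemma 2.1.1** *Let $M'$ be a step of the filtration, and give $M'$ and $M'':=M/M'$ the induced filtrations. Let $A$ be the image of $M^K$ in $M''$. Then*
$$s(M)=s(M')\,s(M'')\,[(M'')^K:A].$$

**Proof** If $M_i\supseteq M'$, the image of $M_i^K$ in $M''$ is $A\cap(M_i/M')$. Now write $[(M'')^K:A]$ as the product of the indices of the graded pieces. ⋄

## 2.2 Lattices with an involution

Suppose that $K=\{1,\iota\}$. The Tate cohomology groups $\hat H^0(M)$ and $\hat H^1(M)$ are $\mathbf F_2$-vector spaces. Put

$$\langle M\rangle:=\dim\hat H^0(M)+z\dim\hat H^1(M)\in\mathbf Z[z]/(z^2-1),$$

and let $t(M)$ be the value at $z=1$. Every lattice with an involution is a direct sum of copies of the trivial, sign and regular lattices. Hence $\langle M\otimes M'\rangle=\langle M\rangle\langle M'\rangle$.

**Lemma 2.2.1** *(I) The index $[(M'')^K:A]$ in Lemma 2.1.1 is the order of the kernel of $\hat H^1(M')\to\hat H^1(M)$.*

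*(II) If $t(M)=\sum_it(M_i/M_{i-1})$, then $s(M)=1$.*

**Proof** The long exact cohomology sequence gives (I). It also gives $t(M_i)\le t(M_{i-1})+t(M_i/M_{i-1})$, with equality only if the connecting maps vanish. Under the hypothesis of (II) all these inequalities are equalities. ⋄

For a bounded chain complex $C$ of lattices with involution, let $\hat H^*(C)$ denote Tate hypercohomology. It is computed by the double complex whose second differential is alternately $1-\iota$ and $1+\iota$. It is invariant under quasi-isomorphisms, and vanishes if every $C_n$ is free over $\mathbf Z[K]$. If $\iota$ acts trivially and $H_*(C)$ is torsion-free, then $C$ is homotopy equivalent to its homology, so that

$$\hat H^i(C)=\bigoplus_{n\equiv i\bmod2}H_n(C)/2H_n(C), \tag{3}$$

naturally for maps between such complexes.

## 2.3 Modular functions

Put $G:=\mathrm{SL}_2(\hat{\mathbf Z})=\prod_pG_p$. This group acts continuously, by $f\mapsto f|\gamma$, on functions invariant under some congruence subgroup. We use the matrices

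$$\mathbf u(b):=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad \mathbf l(c):=\begin{pmatrix}1&0\\c&1\end{pmatrix},\quad \mathbf d(t):=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}.$$

Vectors are rows, and $a\wedge b:=a_1b_2-a_2b_1$. Let $\nu_m$ be the character of $\hat{\mathbf Z}^\times$ belonging to $\mathbf Q(\sqrt m)$.

For $a\in\mathbf Q^2\setminus\mathbf Z^2$, the Siegel function is

$$g_a:=-q^{B_2(a_1)/2}\,e\!\left(\tfrac{a_2(a_1-1)}2\right)\prod_{n\ge0}\left(1-q^{n+a_1}e(a_2)\right)\prod_{n\ge1}\left(1-q^{n-a_1}e(-a_2)\right),$$

where $B_2(t)=t^2-t+\frac16$. For $\gamma\in\mathrm{SL}_2(\mathbf Z)$ and $b\in\mathbf Z^2$ one has [9, Chap. 2, §1]

$$g_a|\gamma=\upsilon(\gamma)g_{a\gamma},\qquad g_{-a}=-g_a,\qquad g_{a+b}=(-1)^{b_1b_2+b_1+b_2}e\!\left(\tfrac{a\wedge b}2\right)g_a. \tag{4}$$

Here $\upsilon$ is the character of $\eta^2$. It has level $12$, and $\upsilon(\mathbf d(t))=\nu_{-1}(t)$.

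We need two further facts.

(A) *The $q$-expansion of a modular unit, divided by its leading term, has algebraic integer coefficients* [9, Chap. 4]. Indeed, this series and its inverse have cyclotomic coefficients with bounded denominators [14, Theorem 3.52], and Gauss's lemma applies.

(B) *A modular function for a finite index subgroup of $\mathrm{SL}_2(\mathbf Z)$, holomorphic on the upper half-plane and with expansion in $\mathbf Z((q^{1/M}))$ for some $M$, is invariant under a congruence subgroup.* This is the theorem of Calegari, Dimitrov and Tang [3], applied after multiplication by a power of $\eta^{24}$.

# 3 The universal distribution in two variables

## 3.1 The lattices $R(N)$ and $Q_m$

Let $P_m$ be the set of vectors of order $m$ in $(\mathbf Z/m)^2$, and let $R(m):=\mathbf Z[P_m]$, regarded as a lattice of functions on $P_m$. For $d|m$, pull-back along reduction embeds $R(d)$ in $R(m)$. Put

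$$Q_m:=R(m)\Big/\sum_{p|m}R(m/p).$$

By the Chinese Remainder Theorem, $R(m)=\bigotimes R(p^k)$ and $Q_m=\bigotimes Q_{p^k}$, the products being over $p^k\|m$. Each inclusion $R(p^{k-1})\subset R(p^k)$ splits as a map of abelian groups. In particular $Q_m$ is a lattice.

Fix $N$ and a total order on its divisors that refines divisibility. Summing the $R(d)$ over initial segments gives a $G$-stable filtration of $R(N)$. Choosing splittings at each prime shows that its graded pieces are the $Q_m$ with $m|N$.

## 3.2 The complex $C(I)$

Put $V:=(\mathbf Q/\mathbf Z)^2$. We identify the elements of order $m$ in $V$ with $P_m$ by $a\mapsto ma$. Let $U$ be the free abelian group on symbols $[a]$, $a\in V$, modulo the relations $[a]=\sum_{pb=a}[b]$ for all primes $p$. The group $\mathrm{GL}_2(\hat{\mathbf Z})$ acts on $U$ on the right. We write $\iota$ for the action of $-1$.

Let $I$ be a finite set of positive integers closed under taking divisors. Let $C(I)$ be free on the symbols $[a,d]$, where $a\in V$, $d$ is squarefree, and the *level* $d\cdot\operatorname{ord}(a)$ belongs to $I$. Give $[a,d]$ degree $\omega(d)$, and put

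$$\partial[a,d]:=\sum_i(-1)^{i-1}\Big(\sum_{p_ib=a}[b,d/p_i]-[a,d/p_i]\Big),$$

where $p_1<p_2<\cdots$ are the primes dividing $d$. Put $U(I):=H_0(C(I))$, so that $U=\varinjlim U(I)$. When $I$ is the set of divisors of $N$ we write $C(N)$ and $U(N)$.

**Proposition 3.2.1** *The complex $C(I)$ is acyclic in positive degree. If $m\in I$ is maximal for divisibility, there is a $G$-equivariant exact sequence*
$$0\to U(I\setminus\{m\})\to U(I)\to Q_m\to0.$$
*In particular $U(I)$ embeds in $U$, and $U$ is torsion-free.*

**Proof** The quotient $C(I)/C(I\setminus\{m\})$ is spanned by the symbols of level $m$. In its differential only the terms with $\operatorname{ord}(b)=p_i\operatorname{ord}(a)$ survive. It is therefore the tensor product, over $p^k\|m$, of the two-term complexes $R(p^{k-1})\to R(p^k)$. Its homology is $Q_m$, in degree zero. Use induction on $|I|$. ⋄

Thus $U(N)$, like $R(N)$, is filtered with graded pieces $Q_m$, $m|N$.

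## 3.3 Invariants

Let $\Gamma\supseteq\pm\Gamma(N)$, and let $K$ be the closure of $\Gamma$ in $G$. Put $K':=\prod_p(K\cap G_p)$ and

$$\delta(\Gamma):=s(U(N))/s(R(N)),$$

where $s$ is formed with respect to $K$.

**Proposition 3.3.1** *(I) If $m\nmid N$ then $Q_m^K=0$. Hence $U^K=U(N)^K$.*

*(II) The cokernel of $R(m)^K\to Q_m^K$ is killed by $[K:K']$. Hence $\delta(\Gamma)$ involves only primes dividing $[K:K']$, and $\delta(\Gamma)=1$ if $K=K'$.*

**Proof** (I) Choose $p^k\|m$ with $p^k\nmid N$. The kernel of $G_p\to\mathrm{SL}_2(\mathbf Z/p^{k-1})$ lies in $K$ and is transitive on the fibers of $P_{p^k}\to P_{p^{k-1}}$. It therefore has no invariants in $Q_{p^k}\otimes\mathbf Q$, nor in $Q_m$.

(II) A finite group has vanishing $H^1$ with coefficients in a permutation lattice. Hence $R(p^k)\to Q_{p^k}$ is surjective on $(K\cap G_p)$-invariants. Taking tensor products, $R(m)^{K'}\to Q_m^{K'}$ is surjective. Given $y\in Q_m^K$, the trace from $K'$ to $K$ of a $K'$-invariant lift of $y$ maps to $[K:K']y$. Finally, $R(m)\to Q_m$ factors equivariantly through the step indexed by $m$ in either filtration. ⋄

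# 4 The formula for a general congruence subgroup

## 4.1 The functions $f_x$

Let $B$ be the function of period one that agrees with $B_2$ on $[0,1]$. For $a\in V$ put

$$E_a:=q^{B(a_1)/4}\prod_{t>0,\ t\equiv a_1\bmod 1}\left(1-e(a_2)q^t\right).$$

Then $E_0=\eta$, and $E_aE_{-a}\doteq g_a$ for $a\ne0$. The identities $\prod_{\zeta^p=1}(1-\zeta X)=1-X^p$ and $p\sum_{pb=t}B(b)=B(t)$ give $\prod_{pb=a}E_b=E_a$. Thus $E_x:=\prod E_a^{x_a}$ is well defined for $x=\sum x_a[a]\in U$.

The coefficient $x_0$ is also well defined on $U$. Let $U_0$ be its kernel, so that $U=\mathbf Z[0]\oplus U_0$, and put $f_x:=E_x/\eta^{x_0}$.

**Lemma 4.1.1** *If $x\in U$ is fixed by $\iota$, then $f_x$ is a modular unit of some level, and $f_x|\gamma\doteq f_{x\gamma}$ for all $\gamma\in\mathrm{SL}_2(\mathbf Z)$.*

**Proof** We have $f_x^2=f_{x+x\iota}\doteq\prod_{a\ne0}g_a^{x_a}$. By (4), this gives the transformation rule and shows that $f_x$ is modular for a subgroup of finite index.

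Say $x\in U(n)$. The coefficients of $f_x$ lie in $\mathbf Z[\zeta_n]$. Its Galois conjugates are the functions $f_{x'}$ with $x'=x\cdot\operatorname{diag}(1,t)$, and each $x'$ is fixed by $\iota$. Hence (B) applies to the coefficientwise traces of the functions $\zeta_n^jf_x$. The function $f_x$ is a linear combination of these traces. ⋄

For $x\in U^K$ we therefore have $f_x|\gamma=\varepsilon_x(\gamma)f_x$ for all $\gamma\in K$, where $\varepsilon_x$ is a continuous character of $K/\{\pm1\}$. These *multipliers* form a finite group. We denote its order by $\kappa(\Gamma)$.

## 4.2 A determinant

Define $\beta:U(N)\to R(N)\otimes\mathbf Q$ by

$$(\beta x)(v):=\frac14\sum_ax_aB(a\wedge v).$$

If $v=(0,1)\gamma^{-1}$, this is the leading exponent of $E_{x\gamma}$, so $\beta$ is well defined. It is equivariant and respects the filtrations. Let $\beta_m$ be the induced endomorphism of $Q_m^K\otimes\mathbf C$. The scalars $(\mathbf Z/m)^\times$ act on this space. Let $d_\Gamma(m,\chi)$ be the multiplicity in it of the character $\chi$; this is zero for odd $\chi$.

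**Proposition 4.2.1** *One has $|\det\beta_m|=\prod_{\chi\bmod m}\mathcal L_m(\chi)^{d_\Gamma(m,\chi)}\neq0$.*

**Proof** Identify $Q_m\otimes\mathbf C$ with the space $W$ of functions on $P_m$ whose sum over each fiber of $P_m\to P_{m/p}$ is zero, for every $p|m$. Extend these functions by zero to $(\mathbf Z/m)^2$, and put
$$\hat x(v):=\sum_ux(u)e(u\wedge v/m).$$
The condition on fibers says exactly that $\hat x$ vanishes off $P_m$. So $W$ consists of those $x$ for which both $x$ and $\hat x$ are supported on $P_m$. Consequently $x\mapsto\hat x/m$ is a unitary involution of $W$ commuting with $K$.

Functions in $W^K$ are even, and $B(t)=\frac1{2\pi^2}\sum_{n\ne0}e(nt)/n^2$. Thus, for $x\in W^K$ and $v\in P_m$,

$$(\beta x)(v)=\frac1{4\pi^2}\sum_{n\ge1,\ (n,m)=1}\frac{\hat x(nv)}{n^2}.$$

So $\beta_m$ is the unitary involution followed by the operator which acts on the $\chi$-eigenspace as $\mathcal L_m(\chi)$. These numbers are nonzero by the Euler product. Their product is positive, since $\chi$ and $\bar\chi$ have the same multiplicity and $\mathcal L_m(\chi)>0$ for real $\chi$. ⋄

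The cusps of $X_\Gamma$ correspond to the $K$-orbits on $P_N$, the cusp $\gamma\infty$ corresponding to the orbit of $(0,1)\gamma^{-1}$. For a cusp $c$, let $v_c$ be a representative and $w_c$ the width. For $x\in U^K$ put

$$D(x):=\sum_cw_c\,(\beta x)(v_c)\,(c).$$

If $x\in U_0^K$, then $D(x)$ is the divisor of $f_x$, which has rational coefficients and degree zero. Also $\deg D([0])=\frac1{24}\sum w_c$. By Proposition 4.2.1, $D$ maps $U_0^K\otimes\mathbf Q$ isomorphically onto the space of cuspidal $\mathbf Q$-divisors of degree zero.

## 4.3 The group of modular units

**Lemma 4.3.1** *Let $\ell$ be a prime and $x\in R(m)$. Suppose that*
$$\sum_{j\bmod m}x(u+jv)\zeta_m^j\in\ell\,\mathbf Z[\zeta_m]$$
*whenever $u\wedge v=1$ in $\mathbf Z/m$. Then the image of $x$ lies in $\ell Q_m$.*

**Proof** These sums define a map of $\mathbf F_\ell$-vector spaces $Q_m/\ell\to\bigoplus_{(u,v)}\mathbf Z[\zeta_m]/\ell$, which we must show is injective. It is the tensor product of the corresponding maps for the prime powers in $m$. So assume $m=p^k$, and regard $x$ as $\mathbf F_\ell$-valued. The hypothesis says that $x(u+p^{k-1}v)=x(u)$ whenever $u\wedge v=1$.

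If $k=1$, any vector not proportional to $u$ has the form $u+jv$ with $u\wedge v=1$, so $x$ is constant. If $k\ge2$, rescaling $v$ shows that the equality holds whenever $u\wedge v\equiv1\bmod p$. For fixed $u\bmod p$, such $v$ span $\mathbf F_p^2$. Thus $x$ is constant on the fibers of $P_{p^k}\to P_{p^{k-1}}$. ⋄

**Proposition 4.3.2** *The map $x\mapsto f_x$ identifies $\{x\in U_0^K:\varepsilon_x=1\}$ with the group of modular units on $X_\Gamma$ modulo constants.*

**Proof** Injectivity follows from that of $D$. Let $F$ be a modular unit. By §4.2 we have $F^n\doteq f_x$ for some $n\ge1$ and $x\in U_0^K$. Take $n$ minimal, and suppose that a prime $\ell$ divides $n$. It suffices to show that $x=\ell y$ with $y\in U$. For then $y\in U_0^K$, since $U$ is torsion-free, and $F^{n/\ell}\doteq f_y$ contradicts minimality.

Applying (A) to each $F|\gamma$ shows that $x$ has the following property: for every $\gamma\in\mathrm{SL}_2(\mathbf Z)$, the $\ell$th root of $E_{x\gamma}$ with leading coefficient $1$ has algebraic integer coefficients. This property depends only on $x$ modulo $\ell U$.

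Suppose $x\notin\ell U$. Change $x$ modulo $\ell U$ so that $x\in U(\{1,\dots,m\})$ with $m$ minimal. Then the image of $x$ in $Q_m$ is not divisible by $\ell$. Write $x=\sum x_a[a]$, with every $a$ of order at most $m$. Every factor $1-e(\cdot)q^t$ of $E_{x\gamma}$ has $t\ge1/m$, and equality occurs only for $a\gamma=(1/m,j/m)$. If $u,v$ are the rows of $\gamma^{-1}$, then $E_{x\gamma}$ divided by its leading term is

$$1-\Big(\sum_{j\bmod m}x_{(u+jv)/m}\,\zeta_m^j\Big)q^{1/m}+\cdots.$$

The sum in parentheses must be divisible by $\ell$ for every $\gamma$. This contradicts Lemma 4.3.1. ⋄

## 4.4 The class number

**Theorem 4.4.1** *For every congruence subgroup $\Gamma\supseteq\pm\Gamma(N)$,*

$$h(X_\Gamma)=\kappa(\Gamma)\,\delta(\Gamma)\,\frac{\prod_cw_c}{\sum_cw_c}\prod_{1<m|N}\ \prod_{\chi\bmod m}\mathcal L_m(\chi)^{d_\Gamma(m,\chi)}.$$

*Here $\kappa(\Gamma)$ divides the number of continuous characters of $K/\{\pm1\}$, and $\delta(\Gamma)$ involves only primes dividing $[K:K']$.*

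**Proof** For full lattices $A,A'$ in a rational vector space, let $(A:A')$ be the covolume of $A'$ divided by that of $A$. Passing to graded pieces gives

$$(R(N)^K:\beta U^K)=\delta(\Gamma)\prod_{m|N}|\det\beta_m|.$$

Let $\mathcal D$ be the lattice of cuspidal divisors and $\mathcal D^0$ its degree zero part. The indicator functions of the orbits form a basis of $R(N)^K$. Using also $U^K=\mathbf Z[0]\oplus U_0^K$, we obtain

$$\Big(\prod_cw_c\Big)(R(N)^K:\beta U^K)=(\mathcal D:DU^K)=\frac{\sum_cw_c}{24}\,(\mathcal D^0:DU_0^K).$$

By Proposition 4.3.2, $h(X_\Gamma)=\kappa(\Gamma)\,(\mathcal D^0:DU_0^K)$. Now apply Proposition 4.2.1, noting that $\det\beta_1=1/24$. The assertions about $\kappa$ and $\delta$ were proved in §4.1 and §3.3. ⋄

In particular $\delta(\Gamma)$ does not depend on the order chosen for the divisors of $N$.

# 5 The curves $X(N)$

In this section $\Gamma=\pm\Gamma(N)$ with $N\ge3$. Thus $K$ acts on $U(N)$ and $R(N)$ through $\{1,\iota\}$.

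## 5.1 The factor $\delta$

**Proposition 5.1.1** *One has $\delta(\Gamma)=2^{-b}$, where $b=\lfloor2^{\omega(N)-2}\rfloor$ if $N\not\equiv2\bmod4$, and $b=3\lfloor2^{\omega(N)-3}\rfloor$ if $N\equiv2\bmod4$.*

**Proof** If $N$ is a power of $2$, then $K=K'$ and $\delta=1$. So assume that $N$ has $r\ge1$ odd prime factors, and let $p$ be one of them. Order the divisors lexicographically by their prime exponents, with the exponent of $2$ most significant and that of $p$ least significant. In the lists below, the three entries refer to the cases $N$ odd, $2\|N$ and $4|N$.

The involution acts trivially on $P_1$ and $P_2$, which have $1$ and $3$ elements, and freely on every other $P_n$. The exact sequences defining the local $Q$'s therefore give
$$\langle Q_1\rangle=1,\quad\langle Q_2\rangle=2,\quad\langle Q_4\rangle=3z,\quad\langle Q_\ell\rangle=z\ \ (\ell\text{ an odd prime}),$$
and $\langle Q_n\rangle=0$ for all other prime powers $n$. Hence

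$$\sum_{m|N}\langle Q_m\rangle=(1+z)^r,\quad3(1+z)^r,\quad3(1+z)^{r+1}. \tag{5}$$

*The lattice $R(N)$.* Write $N=N'p^k$ with $p\nmid N'$. The filtration has a coarsening with quotients $Q_m\otimes R(p^k)$, $m|N'$, all free over $\mathbf Z[\iota]$. Each of these is filtered by the lattices $Q_m\otimes R(p^j)$, which are free over $\mathbf Z[\iota]$ for $j\ge1$. Lemmas 2.1.1 and 2.2.1(I) give $s(R(N))=\prod_{m|N'}|\hat H^1(Q_m)|$. By (5) applied to $N'$,

$$\log_2s(R(N))=\lfloor2^{r-2}\rfloor,\quad3\lfloor2^{r-2}\rfloor,\quad3\cdot2^{r-1}. \tag{6}$$

*The lattice $U(N)$.* The symbols $[a,d]$ with $2a\ne0$ span a subcomplex of $C(N)$ that is free over $\mathbf Z[\iota]$. Let $\bar C(N)$ be the quotient. By Proposition 3.2.1, $\hat H^*(U(N))=\hat H^*(\bar C(N))$, naturally in $N$.

The involution acts trivially on $\bar C(N)$, and the odd primes contribute nothing to its differential. Thus $\bar C(N)=\bar C(2^j)\otimes\Lambda$, where $2^j\|N$ and $\Lambda$ is an exterior algebra on $r$ generators of degree one, with zero differential. The remaining differential is
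$$\partial[0,2]=\sum_{\operatorname{ord}a=2}[a,1]\quad(j\ge1),\qquad \partial[a,2]=-[a,1]\quad(\operatorname{ord}a=2,\ j\ge2).$$
So the pair $(H_0,H_1)$ for $\bar C(2^j)$ is $(\mathbf Z,0)$, $(\mathbf Z^3,0)$, $(\mathbf Z,\mathbf Z)$ in the three cases. In the first two cases, (3) shows that $\langle U(N)\rangle$ equals (5). Hence $s(U(N))=1$ by Lemma 2.2.1(II).

Suppose $4|N$, and let $N_0$ be twice the odd part of $N$. Then $U(N_0)$ is a step of the filtration, and $s(U(N_0))=1$. The map $H_0(\bar C(2))\to H_0(\bar C(2^j))$ is a surjection $\mathbf Z^3\to\mathbf Z$. By (3), the map
$$\hat H^*(U(N_0))\to\hat H^*(U(N))$$
has a kernel of dimension $2^r$ in each of the two degrees, and a cokernel of total dimension $2^r$. Consequently
$$t(U(N)/U(N_0))=3\cdot2^r=\sum_{4|m|N}t(Q_m),$$
so that $s(U(N)/U(N_0))=1$. Lemmas 2.1.1 and 2.2.1(I) now give $\log_2s(U(N))=2^r$. Comparison with (6) finishes all three cases. ⋄

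## 5.2 The factor $\kappa$

**Proposition 5.2.1** *One has $\kappa(\Gamma)=12N^3/(3,N)$ if $N\not\equiv2\bmod4$, and $\kappa(\Gamma)=48N^3/(3,N)$ otherwise.*

**Proof** *Upper bound.* The group $K/\{\pm1\}$ is the product of the local principal congruence subgroups, so it suffices to count their characters. For $p\nmid N$, the group $G_p$ has $4$, $3$ or $1$ characters according as $p=2$, $p=3$ or $p\ge5$.

Let $n=p^k\|N$ with $k\geq1$. Every element of the local group is $\mathbf l(c)\mathbf d(t)\mathbf u(b)$ with $b,c,t-1\in n\mathbf Z_p$. The numbers $t^2-1$ generate $n'\mathbf Z_p$, where $n'=n$ for $p$ odd, $n'=2n$ for $4|n$, and $n'=8$ for $n=2$. Taking commutators with $\mathbf d(t)$ shows that a character kills $\mathbf u(nn'\mathbf Z_p)$ and $\mathbf l(nn'\mathbf Z_p)$. The identity
$$\mathbf u(b)\mathbf l(c)=\mathbf l(c/t)\mathbf d(t)\mathbf u(b/t),\qquad t=1+bc,$$
shows that its values on $\mathbf d(1+n^2\mathbf Z_p)$ are determined by its values on unipotent matrices. So there are at most $n'^2n$ characters, that is, $n^3$, $4n^3$ or $128$ respectively. The product of the local bounds is the asserted number.

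*Lower bound.* If $x\in U_0^K$ and $\varepsilon_x=1$, then $D(x)$ is integral. So $\kappa$ is at least the order of the image $A$ of $DU_0^K$ modulo integral divisors. For $u\ne0$ in $(\mathbf Z/N)^2$, the order of $g_{u/N}$ at the cusp $v$ is

$$\frac N2B\Big(\frac{u\wedge v}N\Big)\equiv\frac{1-N}{2N}(u\wedge v)^2+\frac N{12}\pmod{\mathbf Z}. \tag{7}$$

We examine the $p$-primary part $A_p$.

If $p\in\{2,3\}$ and $p\nmid N$, only the constant term contributes. It gives $|A_2|\ge4$ or $|A_3|\ge3$.

If $n=p^k\|N$ with $n>2$, only the quadratic term contributes. Let $u$ and $v$ run over $(1,0),(0,1),(1,1)$. The matrix of the values $(u\wedge v)^2$ has determinant $2$. Hence $|A_p|\ge n^3$ for odd $p$, and $|A_2|\ge(2n)^3/2=4n^3$.

Finally let $2\|N$. For $a$ of order two, $D([a])$ has the values $\frac N{48}(2,-1,-1)$, in some order, on the three classes of cusps modulo $2$. The $2$-primary parts of these vectors generate the sum-zero subgroup of $(\frac18\mathbf Z/\mathbf Z)^3$, which has order $64$. Since $N\ge6$, we may also take $u\neq0$ of odd order in (7). This gives $(\frac12,\frac12,\frac12)$, whose sum is nonzero. Thus $|A_2|\ge128$. ⋄

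**Theorem 5.2.2** *Formula (2) holds for all $N\ge3$.*

**Proof** There are $c$ cusps, each of width $N$. The scalars act freely on $P_n$ with $\psi(n)$ orbits, so each character modulo $n$ has multiplicity $\psi(n)$ in $R(n)\otimes\mathbf C$. Möbius inversion gives $d_\Gamma(m,\chi)=d(m,\chi)$ for even $\chi$. Now insert Propositions 5.1.1 and 5.2.1 in Theorem 4.4.1. ⋄

# 6 The curves $X_0(N)$

In this section $\Gamma=\Gamma_0(N)$. Here $K=K'$, so $\delta(\Gamma)=1$.

## 6.1 Generators for $U^K$

For $n|N$, the group $K$ acts on $P_n$ through the upper triangular matrices. The orbits are the sets

$$O(m,h):=\{(mu,y)\in P_n:\ u\in(\mathbf Z/(n/m))^\times,\ uy\equiv h\bmod(m,n/m)\},$$

where $m|n$ and $h$ is a unit modulo $(m,n/m)$. This is the usual list of cusps of $X_0(n)$. The scalar $t$ carries $O(m,h)$ to $O(m,t^2h)$.

For a positive integer $\ell$ and $h\in(\mathbf Z/\ell)^\times$, put

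$$H(\ell,h):=\{(u/\ell,y/\ell)\in V: uy\equiv h\bmod\ell\},\qquad\Phi_{\ell,h}:=\prod_{a\in H(\ell,h)}E_a.$$

**Lemma 6.1.1** *The group $\{f_x:x\in U^K\}$ is generated by the functions*
$$\eta(m\tau)/\eta(\tau)\quad(m|N),\qquad\Phi_{\ell,h}(m\tau)\quad(\ell\ge3,\ \ell|m,\ \ell m|N).$$

**Proof** By Proposition 3.3.1, $Q_n^K$ is spanned by the images of the orbit sums. We claim that the orbits with $(n/m)\,|\,m$ suffice. Since orbits are products of local orbits, we may take $n=p^j$ and $m=p^s$. Suppose $2s<j$. If $j\ge2$, membership in $O(m,h)$ depends only on the residue modulo $p^{j-1}$, so the image in $Q_n$ is zero. If $j=1$, there are two orbits and their images sum to zero. This proves the claim.

Now let $\ell\geq1$, $\ell|m$ and $n=\ell m\,|\,N$. Let $x$ be the sum of the symbols $[b]$ with $(b_1,mb_2)\in H(\ell,h)$. This set of $b$ is $K$-stable and killed by $n$, and its elements of order $n$ form $O(m,h)$. By the claim and induction along the filtration, the elements $x$ span $U^K$.

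The product expansions give $E_x(\tau)=\Phi_{\ell,h}(m\tau)$. It remains to note that $\Phi_{1,1}=\eta$ and $\Phi_{2,1}(\tau)=\eta(\tau)^2/(\eta(\tau/2)\eta(2\tau))$. ⋄

## 6.2 The multipliers of the generators

The group $K$ is topologically generated by $\mathbf u(1)$, $\mathbf l(N)$ and the matrices $\mathbf d(t)$. A multiplier $\varepsilon_x$ is therefore determined by, and determines, the triple

$$(A,A',\theta):=\big(24\operatorname{ord}_\infty f_x \bmod 24,\ \ 24\operatorname{ord}_0f_x\bmod 24,\ \ t\mapsto\varepsilon_x(\mathbf d(t))\big).$$

By the classical transformation law for $\eta$ (see [10]), the triple of $\eta(m\tau)/\eta(\tau)$ is

$$T_m:=(m-1,\ N/m-N,\ \nu_m). \tag{8}$$

Put $\pi_\ell:=\prod_{p|\ell}(1-p)$. The leading exponent of $\Phi_{\ell,h}$ is $\frac14\sum_{u\in(\mathbf Z/\ell)^\times}B(u/\ell)=\pi_\ell/(24\ell)$. For $\ell\ge3$, Lemma 4.1.1 gives $\Phi_{\ell,h}(-1/\tau)\doteq\Phi_{\ell,-h}(\tau)$. Moreover the action of $\mathbf d(t)$ commutes with the substitution $\tau\mapsto m\tau$. Hence the triple of $\Phi_{\ell,h}(m\tau)$ is

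$$\Big(\frac m\ell\,\pi_\ell,\ \frac N{\ell m}\,\pi_\ell,\ \theta_{\ell,h}\Big), \tag{9}$$

where $\Phi_{\ell,h}|\mathbf d(t)=\theta_{\ell,h}(t)\Phi_{\ell,h}$.

Let $Y(p^j)$ be the group of even characters of $\mathbf Z_p^\times$ of order dividing $p^j$, regarded as characters of $\hat{\mathbf Z}^\times$. It is cyclic of order $p^j$, and $Y(2)=\{1,\nu_2\}$.

**Lemma 6.2.1** *Let $\ell\ge3$, and let $p^j\|\ell$ with $j\ge0$.*

*(I) If $p$ is odd or $j\ge2$, the $p$-primary component of $\theta_{\ell,h}$ lies in $Y(p^j)$. It generates that group if $\ell=p^j$.*

*(II) If $4\nmid\ell$, the $2$-primary component of $\theta_{\ell,h}$ is $\nu_{p'}$ when $\ell$ is a power of an odd prime $p'$, and is trivial otherwise.*

**Proof** By (4), for $a\in\ell^{-1}\mathbf Z^2$ the function $g_a$ depends only on $a$ modulo $2\ell\mathbf Z^2$. So $g_a$ makes sense, and (4) holds, with $\hat{\mathbf Z}$ in place of $\mathbf Z$. Lift $h$ to $\hat{\mathbf Z}^\times$, and for $u\in\hat{\mathbf Z}^\times$ put
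$$F(u):=\nu_{-1}(u)\,g_{(u/\ell,\ h/(u\ell))}.$$
Then $F(u)|\mathbf d(t)=F(ut)$ and $F(-u)=F(u)$.

Let $s=1+\ell y$ be a unit. Replacing $u$ by $us$ adds $b=(uy,-hy/(us))$ to the index $a$. Here
$$(-1)^{b_1b_2+b_1+b_2}=(-1)^y,\qquad \frac{a\wedge b}2=-\frac{hy(2+\ell y)}{2\ell s}\equiv-\frac{hy}\ell+\frac y2\pmod{\hat{\mathbf Z}}.$$
Therefore $F(us)=\nu_{-1}(s)e(-hy/\ell)F(u)$.

Up to a constant, $\Phi_{\ell,h}$ is the product of the $F(u)$ over representatives of $(\mathbf Z/\ell)^\times/\{\pm1\}$. Multiplication by $t$ permutes these representatives up to factors congruent to $\pm1$ modulo $\ell$, and the product of these factors is $t^{\varphi(\ell)/2}$. Write $t^{\varphi(\ell)/2}=\sigma(t)s$, with $\sigma(t)=\pm1$ and $s\equiv1\bmod\ell$. We obtain

$$\theta_{\ell,h}(t)=\nu_{-1}(s)\,e\big(-h(s-1)/\ell^2\big). \tag{10}$$

The sign $\sigma$ is $\nu_{-1}$ if $\ell=4$. It is the Legendre symbol modulo $p'$ if $\ell$ or $\ell/2$ is a power of an odd prime $p'$. It is trivial otherwise.

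The last factor of (10) has order dividing $\ell$, and its $p$-primary component depends only on the $p$-adic component $s_p$. For odd $p|\ell$, the number $s_p$ is the principal unit part of $t_p^{\varphi(\ell)/2}$. If $4|\ell$, then $\nu_{-1}(s)=1$ and $s_2$ is an even function of $t_2$. If $\ell=p^j$, then $s_p$ takes every value in $1+p^j\mathbf Z_p$. This proves (I).

If $2\|\ell$, the $2$-primary component of the last factor is $\nu_{-1}(s)$, and it cancels the first factor. If $\ell$ is odd, the $2$-primary component of (10) is $\sigma\nu_{-1}^{\varphi(\ell)/2}$. This proves (II). ⋄

## 6.3 The order of the multiplier group

**Proposition 6.3.1** *One has $\kappa(\Gamma_0(N))=\kappa_0(N)$.*

**Proof** Let $M$ be the group generated by the triples (8) and (9). We compute each primary part $M_p$. Write $p^k\|N$ and $j=\lfloor k/2\rfloor$. Every $\ell$ occurring in (9) divides $\varrho(N)$.

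*The case $p\ge5$.* Lemma 6.2.1 gives $M_p=Y(p^j)$, the choice $\ell=m=p^j$ supplying a generator when $j\geq1$.

*The case $p=3$.* Here $M_3\subseteq(\mathbf Z/3)^2\times Y(3^j)$. If $k\ge2$, the triples $T_3$ and $T_N$ generate the first factor, and $\ell=3^j$ then supplies the second.

Suppose $k\le1$. If $k=0$, every generator satisfies $A'\equiv NA\bmod3$. If $k=1$, the group contains $T_3=(-1,N/3)$. A prime $p'\equiv2\bmod3$ dividing $N$ contributes $T_{p'}=(1,N)$, and then $|M_3|=3^{k+1}$. If there is no such prime, the triples (9) vanish in $M_3$, and $T_m$ is zero unless $3|m$, in which case it equals $T_3$. Then $|M_3|=3^k$.

In all cases $|M_3|=3^j\cdot3(3,N)/n_3$.

*The case $p=2$.* Let $r$ be the number of odd primes dividing $N$, and let $\Theta$ be the group of order $2^r$ generated by their characters $\nu_{p'}$. We now read $A$ and $A'$ modulo $8$.

Suppose first that $k\le1$. If $k=0$, every generator satisfies $A'=NA$, so $(A,A',\theta)\mapsto(A,\theta)$ is injective on $M_2$. If $k=1$, write $N=2N'$ and use instead
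$$(A,A',\theta)\mapsto(A+N'A',\ \theta\nu_2^A).$$
The kernel of this map is the group of order $8$ generated by $T_2=(1,-N',\nu_2)$.

In both cases the image $M'\subseteq\mathbf Z/8\times\Theta$ is generated by pairs
$$(\ast\,(m-1),\ \nu_m)\quad(m|N\text{ odd}),\qquad(\ast\,\pi_\ell,\ \theta_\ell),$$
where each $\ast$ is an odd integer and $\theta_\ell$ is the character in Lemma 6.2.1(II). If all odd primes dividing $N$ are $\equiv1\bmod4$, then $M'$ is the graph of the homomorphism $\Theta\to4\mathbf Z/8\mathbf Z$ given by $\nu_m\mapsto m-1$. Otherwise, doubling the pair belonging to a prime $m\equiv3\bmod4$ gives $(4,1)$. Modulo this element, $M'$ is the graph of $\nu_m\mapsto m-1\bmod4$. Thus
$$|M_2|=8^k\,2^{r+1}/n_2\qquad(k\le1).$$

Now suppose $k\ge2$, so that $M_2\subseteq(\mathbf Z/8)^2\times\Theta\times Y(2^j)$. Modulo $2$, the pairs $(A,A')$ of $T_2$ and $T_{2^k}$ are $(1,0)$ and $(1,1)$. These two triples have trivial component in $\Theta$. Using also the $T_{p'}$ for odd $p'$, we see that $M_2$ maps onto $(\mathbf Z/8)^2\times\Theta$. Hence
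$$|M_2|=2^{r+6}\,|M_2\cap Y(2^j)|.$$

If $k=2$, every generator has component $\nu_2^{A+A'}$ in $Y(2)$. For (8) this holds because $A+A'$ is odd exactly when $2\|m$. For (9) it holds because $\pi_\ell$ is even and Lemma 6.2.1(II) applies. So the intersection is trivial.

If $k\ge3$, the first two coordinates of $T_4-T_2=(2,-N/4,\nu_2)$ are even. Subtracting suitable even multiples of $T_2$ and $T_{2^k}$ leaves $(0,0,\nu_2)$. Thus the triples (8) generate $(\mathbf Z/8)^2\times\Theta\times Y(2)$. When $j\ge2$, the choice $\ell=2^j$ supplies the rest of $Y(2^j)$. So the intersection has order $2^j$.

In all cases $|M_2|=2^{\omega(N)}2^jc_2/n_2$. The product of the orders $|M_p|$ is $\kappa_0(N)$. ⋄

**Theorem 6.3.2** *Formula (1) holds for all $N\ge1$.*

**Proof** For each $d|N$ there are $\varphi((d,N/d))$ cusps of width $N/(d^2,N)$, and the widths sum to $\psi(N)$.

By the list of orbits in §6.1, for $p^i|N$ we have
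$$R(p^i)^K\otimes\mathbf C=\bigoplus_{s=0}^i\mathbf C\big[(\mathbf Z/p^{\min(s,i-s)})^\times\big],$$
with the scalar $t$ acting as multiplication by $t^2$. Passing from $i-1$ to $i$ adds exactly one summand, of modulus $p^{\lfloor i/2\rfloor}$. Taking tensor products, $Q_m^K\otimes\mathbf C\cong\mathbf C[(\mathbf Z/\varrho(m))^\times]$ for $m|N$, with the same action. The characters occurring in it, counted with multiplicity, are therefore the $\xi^2$ with $\xi$ modulo $\varrho(m)$.

The formula now follows from Theorem 4.4.1, Proposition 6.3.1 and the equality $\delta(\Gamma_0(N))=1$. ⋄

# References

[1] Anderson, G. W.: *A double complex for computing the sign-cohomology of the universal ordinary distribution.* Contemp. Math. **224** (1999) 1–27.

[2] Brunault, F.: *Bernoulli determinants and cuspidal subgroups.* arXiv:2607.13536.

[3] Calegari, F., Dimitrov, V., Tang, Y.: *The unbounded denominators conjecture.* J. Amer. Math. Soc. **38** (2025); arXiv:2109.09040.

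[4] Carlucci, P.: *Cuspidal divisor class groups of non-split Cartan modular curves.* Acta Arith. **187** (2019).

[5] Guo, J.-W., Yang, Y., Yoo, H., Yu, M.: *The rational cuspidal subgroup of $J_0(p^2M)$ with $M$ squarefree.* arXiv:2109.00174.

[6] Kubert, D. S.: *The universal ordinary distribution.* Bull. Soc. Math. France **107** (1979) 179–202.

[7] Kubert, D. S.: *The $\mathbf Z/2\mathbf Z$ cohomology of the universal ordinary distribution.* Bull. Soc. Math. France **107** (1979) 203–224.

[8] Kubert, D. S.: *The square root of the Siegel group.* Proc. London Math. Soc. (3) **43** (1981) 193–226.

[9] Kubert, D. S., Lang, S.: *Modular Units.* Grundlehren Math. Wiss. **244**, Springer, New York 1981.

[10] Ligozat, G.: *Courbes modulaires de genre 1.* Mém. Soc. Math. France **43** (1975).

[11] Lupoian, E.: *Cuspidal class number formulae for intermediate modular curves of prime level.* arXiv:2610.23690.

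[12] Ogg, A. P.: *Rational points on certain elliptic modular curves.* Proc. Sympos. Pure Math. **24** (1973) 221–231.

[13] Ouyang, Y.: *Group cohomology of the universal ordinary distribution*, with an appendix by G. W. Anderson. J. Reine Angew. Math. **537** (2001) 1–32.

[14] Shimura, G.: *Introduction to the Arithmetic Theory of Automorphic Functions.* Princeton University Press 1971.

[15] Sinnott, W.: *On the Stickelberger ideal and the circular units of a cyclotomic field.* Ann. of Math. **108** (1978) 107–134.

[16] Sinnott, W.: *On the Stickelberger ideal and the circular units of an abelian field.* Invent. Math. **62** (1980) 181–234.

[17] Takagi, T.: *The cuspidal class number formula for the modular curves $X_1(p^m)$.* J. Algebra **158** (1993) 515–549.

[18] Takagi, T.: *The cuspidal class number formula for the modular curves $X_0(M)$ with $M$ square-free.* J. Algebra **193** (1997) 180–213.

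[19] Yoo, H.: *The rational cuspidal divisor class group of $X_0(N)$.* arXiv:1908.06411.

[20] Yoo, H., Yu, M.: *The rational cuspidal subgroup of $J_0(N)$.* arXiv:2504.12564.

[21] Yu, J.: *A cuspidal class number formula for the modular curves $X_1(N)$.* Math. Ann. **252** (1980) 197–216.
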